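# A SHORT PROOF OF THE CHI-SQUARED LIMIT FOR ITERATIVE HESSIAN TRANSFORMATION

Claude

*Autonomous unpublished manuscript*

Cook and Li (2004) showed that, with normal predictors and two conditions on the regression, their statistic for the dimension $k$ of the iterative Hessian transformation (IHT) subspace is asymptotically chi-squared with $p-k$ degrees of freedom. We give a short, self-contained proof. A single dimension count replaces their case analysis and the two structural lemmas behind it, and no expansion of a matrix power or square root is needed. The only moments required are those that define the normalizing constant. The same approach yields the weighted chi-squared limit for general predictors. There the published weights need a correction for skewness, which we supply.

*AMS 2000 subject classifications.* Primary 62G08; secondary 62E20, 62H15.

*Key words and phrases.* Central mean subspace, Krylov matrix, order determination, rank test.

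**1. Introduction.** Consider the regression of a scalar response $Y$ on a standardized predictor $Z\in\mathbb R^p$. The central mean subspace $\mathcal S_{E(Y|Z)}$, when it exists, is the smallest subspace on which $Z$ can be projected without changing the conditional mean of $Y$. Cook and Li (2002) proposed to estimate it from the vectors

$$\beta,\ H\beta,\ H^2\beta,\ \ldots,$$

where $\beta$ is the least squares slope and $H$ is the residual-based matrix of principal Hessian directions (PHD) [Li (1992) and Cook (1998)]. To use this method one must decide how many of these vectors are linearly independent.

Cook and Li (2004), cited below as CL, test this number $k$ by summing the $p-k$ smallest squared singular values of the matrix formed from the first $p$ estimated vectors. Their main result, Theorem 4, is that the normalized sum tends to $\chi^2_{p-k}$ in what they call the constrained case. Their Theorem 5 gives a weighted chi-squared limit in general.

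That such statistics have weighted chi-squared limits is well understood. See Eaton and Tyler (1994), Robin and Smith (2000), Bura and Yang (2011) and, for an elementary argument, Portier and Delyon (2014). For a $p$ by $p$ matrix this theory produces $(p-k)^2$ weights. The difficulty in Theorem 4 is to show that $p-k$ of them are equal and the others vanish. The only proof of this that we know is that of CL. It expands the standardized estimators and their powers, and separates the cases $\beta\in\operatorname{Span}(H)$ and $\beta\notin\operatorname{Span}(H)$. In each case it uses a lemma on the rows of a matrix of null vectors to compute a limiting covariance, and the two answers are then reconciled.

Our proof rests on two observations:

1. The IHT matrix factors through a matrix $D$ of rank at most $k+1$. Hence $D$ has rank at most one on the null space of the IHT matrix. This accounts for the degrees of freedom, with no cases.
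2. In the singular value reduction, the left null vectors may be replaced by any consistent estimates. A suitable choice cancels the standardization on the left exactly, and the remaining plug-in quantities then only have to be consistent.

We keep from CL the matrix $D$, which appears in their normalizing constant, and the conditioning argument for moments. Lemma 1 is a variant of the reduction in the rank-testing papers just cited, and we prove it in full.

Section 2 contains the notation and this reduction. Theorem 4 of CL is proved in Section 3. Section 4 treats their Theorem 5, and Section 5 comments on the proofs. The two lemmas are proved in the Appendix.

**2. Foundations.**

2.1. *The IHT statistic.* The method is affine invariant, so we take $E(Z)=0$, $\operatorname{Var}(Z)=I_p$, $E(Y)=0$ and $\operatorname{Var}(Y)=1$. We assume $E\|Z\|^4<\infty$ throughout, and $\|\cdot\|$ denotes the Euclidean or Frobenius norm. Define

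$$\beta=E(YZ),\qquad e=Y-\beta^TZ,\qquad H=E(eZZ^T),$$

$$B_0=(\beta,H\beta,\ldots,H^{p-2}\beta),\qquad B=(\beta,HB_0).$$

The IHT subspace is $\mathcal S_{\rm IHT}=\operatorname{Span}(B)$. Its dimension is $k$, and the null hypothesis $H_{0,k}$ says that $B$ has this rank, with $k<p$. Let $P$ be the projection onto $\mathcal S_{\rm IHT}$. Let the columns of the $p$ by $p-k$ matrices $\Gamma_0$ and $\Psi_0$ be orthonormal bases of $\ker B^T$ and $\ker B$, respectively.

Write $E_n$ for the average over $n$ independent copies of $(Z,Y)$. Let $\overline Z,\overline Y$ be the sample means and $\widehat\Sigma,\hat\sigma^2$ the sample variances, with divisor $n$. Put

$$\widehat Z=\widehat\Sigma^{-1/2}(Z-\overline Z),\qquad \widehat Y=(Y-\overline Y)/\hat\sigma,$$

$$\hat\beta=E_n(\widehat Y\widehat Z),\qquad \hat e=\widehat Y-\hat\beta^T\widehat Z,\qquad \widehat H=E_n(\hat e\widehat Z\widehat Z^T).$$

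These are defined with probability tending to one. Form $\widehat B_0$ and $\widehat B$ from $\hat\beta$ and $\widehat H$, and let $\hat\lambda_1\ge\cdots\ge\hat\lambda_p$ be the eigenvalues of $n\widehat B\widehat B^T$. The statistic of CL is $C_2^{-1}\sum_{i>k}\hat\lambda_i$, where

$$C_2=\operatorname{tr}\{\Psi_0^TD^TE(WW^T)D\Psi_0\},\qquad W=\begin{pmatrix}Y\\ eZ\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&B_0\end{pmatrix}.\tag{1}$$

2.2. *Two identities.* Let $a_n$ and $b_n$ be the intercept and slope in the sample least squares regression of $e$ on $Z$. Both are $o_p(1)$, since $E(e)=0$ and $E(eZ)=0$. The variables $Y$ and $e$ have the same least squares residuals, so $\hat\sigma\hat e=e-a_n-b_n^TZ$.

These residuals are orthogonal in the sample to every affine function of $Z$. In the definition of $\widehat H$ we may therefore replace $(Z-\overline Z)(Z-\overline Z)^T$ by $J=ZZ^T-I_p$. This gives the exact formulas

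$$\hat\sigma\widehat\Sigma^{1/2}\hat\beta=E_n(ZY)-\overline Z\,\overline Y,\tag{2}$$

$$\hat\sigma\widehat\Sigma^{1/2}\widehat H\widehat\Sigma^{1/2}=E_n(eJ)-a_nE_n(J)-\sum_{l=1}^pb_{nl}E_n(Z_lJ),\tag{3}$$

where $l$ indexes coordinates. As $E(eJ)=H$, the law of large numbers shows that $\hat\beta$, $\widehat H$, $\widehat B_0$ and $\widehat B$ are consistent.

2.3. *Reduction of the statistic.* The following lemma uses nothing about $\widehat B$ beyond its consistency.

LEMMA 1. *Suppose that $L_n\to\Gamma_0$ in probability and that $\sqrt n\,L_n^T\widehat B\xrightarrow{\mathcal L}G$. Then*

$$\sum_{i=k+1}^p\hat\lambda_i\xrightarrow{\mathcal L}\|G\Psi_0\|^2.$$

**3. The limit in the constrained case.**

3.1. *Conditions.* The hypotheses of CL are:

(C1) $\mathcal S_{\rm IHT}=\mathcal S_{E(Y|Z)}$, so that $E(Y|Z)=E(Y|PZ)$.

(C2) $Z$ is normal.

(C3) $E(e^2|Z)=E(e^2|PZ)$.

In place of their regularity conditions we assume only $E\|W\|^2<\infty$, so that (1) is defined.

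Let $U=\Gamma_0^TZ$. By (C2), $U$ is standard normal and independent of $PZ$. By (C1), (C3) and $P\beta=\beta$, both $E(e|Z)$ and $E(e^2|Z)$ are functions of $PZ$. Conditioning on $Z$ therefore gives

$$E\{e^jf(PZ)g(U)\}=E\{e^jf(PZ)\}\,E\{g(U)\},\qquad j=0,1,2,\tag{4}$$

for polynomials $f$ and $g$ with $\deg f\le2$. The same calculation with absolute values shows that these expectations are finite.

3.2. *Convergence of $\sqrt n\,L_n^T\widehat B$.* Let $V=D^TW=(Y,\,eZ^TB_0)^T$ and $\Omega=E(VV^T)$. We have $Y=e+\beta^TPZ$ and $Z^TB_0=(PZ)^TB_0$, so (4) gives

$$E(UV^T)=0,\qquad E(U_aU_bVV^T)=\delta_{ab}\,\Omega.\tag{5}$$

It also shows that

$$e\,\Gamma_0^TJ=e\,U(PZ)^T+e\,(UU^T-I_{p-k})\Gamma_0^T$$

has mean zero and finite variance.

Take $L_n=\widehat\Sigma^{1/2}\Gamma_0$, and multiply (2) and (3) on the left by $\sqrt n\,\Gamma_0^T$. For normal $Z$ the matrices $J$ and $Z_lJ$ have mean zero, so the last two terms of (3) are $o_p(n^{-1/2})$. So is $\overline Z\,\overline Y$. Thus

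$$\sqrt n\,\hat\sigma L_n^T\hat\beta=\sqrt n\,E_n(UY)+o_p(1),\qquad \sqrt n\,\hat\sigma L_n^T\widehat H\widehat\Sigma^{1/2}=\sqrt n\,E_n(e\,\Gamma_0^TJ)+o_p(1).$$

Both right-hand sides are $O_p(1)$. In forming $\sqrt n\,L_n^T\widehat B=\sqrt n\,L_n^T(\hat\beta,\widehat H\widehat B_0)$ we may therefore replace the factors $\hat\sigma$, $\widehat\Sigma^{1/2}$ and $\widehat B_0$ by their limits. Since $\Gamma_0^TB_0=0$, we have $\Gamma_0^TJB_0=UZ^TB_0$, and hence

$$\sqrt n\,L_n^T\widehat B=\sqrt n\,E_n(UV^T)+o_p(1).$$

By (5) and the central limit theorem, this converges in distribution to a matrix $G$ whose $p-k$ rows are independent $N(0,\Omega)$.

3.3. *The dimension count.* The rows of $G\Psi_0$ are independent with covariance

$$\Psi_0^T\Omega\Psi_0=(D\Psi_0)^TE(WW^T)(D\Psi_0),$$

and the trace of this matrix is $C_2$. Now

$$B=(\beta,H)D,\qquad \operatorname{rank}D=1+\operatorname{rank}B_0\le k+1.$$

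So $\ker D$ is a subspace of dimension at least $p-k-1$ inside the $(p-k)$-dimensional space $\ker B=\operatorname{Span}(\Psi_0)$. It follows that $D\Psi_0$ has rank at most one.

Consequently $\Psi_0^T\Omega\Psi_0=C_2uu^T$ for a unit vector $u$. Each row of $G\Psi_0$ is then $u^T$ times a $N(0,C_2)$ variable, and $\|G\Psi_0\|^2$ is distributed as $C_2\chi^2_{p-k}$. Lemma 1 completes the proof of the following result, which is Theorem 4 of CL.

THEOREM 1. *Assume* (C1)–(C3), *$E\|W\|^2<\infty$ and $H_{0,k}$. Then $\sum_{i>k}\hat\lambda_i\xrightarrow{\mathcal L}C_2\chi^2_{p-k}$. In particular, whenever the normalized statistic is defined, that is, when $C_2>0$,*

$$C_2^{-1}\sum_{i=k+1}^p\hat\lambda_i\xrightarrow{\mathcal L}\chi^2_{p-k}.$$

The positivity of $C_2$ is implicit in the statement of CL. The next lemma, which was not needed above, shows that it fails only for an exact linear relation.

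LEMMA 2. *Under the assumptions of Theorem 1, $C_2=0$ if and only if $e=0$ almost surely.*

**4. The limit in the general case.** We now drop (C1)–(C3) and assume that $E(Y^4)$ and $E(e^2\|Z\|^4)$ are finite. These moments, like $E\|Z\|^4$, are part of CL's requirement that the averages in their expansions obey the central limit theorem.

4.1. *Derivation of the weights.* Up to errors of order $o_p(n^{-1/2})$, we have

$$\hat\sigma^{-1}=1-\tfrac12E_n(Y^2-1),\qquad \widehat\Sigma^{-1/2}=I_p-\tfrac12E_n(J),\qquad b_n=E_n(eZ).$$

Let $\kappa(z)=\sum_lz_lE(Z_lZZ^T)$. The last term in (3) is then $-E_n\{e\kappa(Z)\}+o_p(n^{-1/2})$, and $a_nE_n(J)=o_p(n^{-1/2})$. So (2) and (3) give $\hat\beta-\beta=E_n(\dot\beta)$ and $\widehat H-H=E_n(\dot H)$ to the same accuracy, where

$$\begin{aligned}\dot\beta&=ZY-\beta-\tfrac12J\beta-\tfrac12(Y^2-1)\beta,\\ \dot H&=eJ-H-\tfrac12(JH+HJ)-\tfrac12(Y^2-1)H-e\kappa(Z).\end{aligned}\tag{6}$$

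Both have mean zero and finite variance.

Put $\xi_1=\dot\beta$ and $\xi_i=\dot HH^{i-2}\beta$ for $i=2,\ldots,p$, and stack these vectors into $\xi$. By the product rule, the $i$th column $\widehat H^{i-1}\hat\beta$ of $\widehat B$ has influence function $\sum_{j\le i}H^{i-j}\xi_j$. Let $M$ be the block lower triangular matrix with $(i,j)$ block $H^{i-j}$. Then $\sqrt n(\widehat B-B)$ converges in distribution to a centered normal matrix $F$ with $\operatorname{Var}(\operatorname{vec}F)=ME(\xi\xi^T)M^T$.

Since $\Gamma_0^TB=0$, Lemma 1 applies with $L_n=\Gamma_0$ and $G=\Gamma_0^TF$. The limit of $\sum_{i>k}\hat\lambda_i$ is thus the squared length of a centered normal vector with covariance

$$\Lambda=(\Psi_0\otimes\Gamma_0)^TME(\xi\xi^T)M^T(\Psi_0\otimes\Gamma_0).$$

Diagonalizing $\Lambda$ gives the next result.

THEOREM 2. *Assume $H_{0,k}$, the moment conditions of this section and $C_2>0$. Then*

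$$C_2^{-1}\sum_{i=k+1}^p\hat\lambda_i\xrightarrow{\mathcal L}\sum_{i=1}^{(p-k)^2}\omega_iK_i,$$

*where the $K_i$ are independent $\chi^2_1$ variables and the $\omega_i$ are the eigenvalues of $\Lambda/C_2$.*

4.2. *The effect of skewness.* Theorem 5 of CL is this statement with the term $e\kappa(Z)$ omitted from (6). The two agree whenever the third moments of $Z$ vanish, as they do for elliptical predictors. The omission arises because the proof of their Lemma 1 uses normality to discard those moments, while their Theorem 5 applies the lemma to arbitrary predictors. The following example shows that the term is needed.

Let $p=2$. Take $Z_1+1$ to be standard exponential and $N,\varepsilon$ to be standard normal, all independent, and set

$$Z_2=(Z_1+1)^{1/2}N,\qquad Y=(Z_1+\varepsilon)/\sqrt2.$$

Then $Z$ and $Y$ are standardized, (C1) and (C3) hold, and $E(Z|Z_1)$ is linear. We find

$$\beta=(2^{-1/2},0)^T,\quad e=\varepsilon/\sqrt2,\quad H=0,\quad k=1,\quad \Gamma_0=\Psi_0=(0,1)^T,\quad C_2=1/4.$$

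Since $E(Z_1^2Z_2)=0$ and $E(Z_1Z_2^2)=1$, the $(2,1)$ entry of $\kappa(z)$ is $z_2$. Hence $\Lambda$ is the variance of $\Gamma_0^T\dot H\beta=\varepsilon Z_2(Z_1-1)/2$. Using $E(Z_1^3)=2$, we get

$$\omega_1=E\{(Z_1+1)(Z_1-1)^2\}=2.$$

Without $\kappa$ the weight would be $E\{(Z_1+1)Z_1^2\}=3$. The limit is therefore $2\chi_1^2$, whereas the published formula gives $3\chi^2_1$.

**5. Discussion.** The two cases of CL arise from computing explicitly a vector that spans the range of $D\Psi_0$. The formula for this vector depends on whether $\beta\in\operatorname{Span}(H)$. The limit depends only on the range being at most one-dimensional, because the trace in (1) supplies the scale.

Theorem 1 does not need a fourth moment of $Y$, since $\hat\sigma$ enters its proof only through consistency. Under the same assumptions the plug-in estimate of $C_2$ is consistent. Indeed, (1) depends on $\Psi_0$ only through $\Psi_0\Psi_0^T$, whose sample version converges by (7) below, and the sample version of $E(WW^T)$ converges by the law of large numbers. The chi-squared test can thus be used exactly as CL describe. For the weighted test with skewed predictors, the weights should be estimated from (6).

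## APPENDIX: PROOFS OF THE LEMMAS

PROOF OF LEMMA 1. Let $\widehat\Delta$ be the diagonal matrix of the $p-k$ smallest singular values of $\widehat B$. Let $\widehat\Gamma_0$ and $\widehat\Psi_0$ contain the corresponding left and right singular vectors, so that

$$\widehat B\widehat\Psi_0=\widehat\Gamma_0\widehat\Delta,\qquad n\|\widehat\Delta\|^2=\sum_{i>k}\hat\lambda_i.$$

Zero is an eigenvalue of multiplicity $p-k$ of both $BB^T$ and $B^TB$. By continuity of the spectral projection onto a separated group of eigenvalues,

$$\widehat\Gamma_0\widehat\Gamma_0^T\to\Gamma_0\Gamma_0^T,\qquad \widehat\Psi_0\widehat\Psi_0^T\to\Psi_0\Psi_0^T\tag{7}$$

in probability. The square matrix $R_n=L_n^T\widehat\Gamma_0$ thus satisfies $R_nR_n^T\to I_{p-k}$, so all its singular values tend to one. Hence

$$\|\sqrt n\,L_n^T\widehat B\,\widehat\Psi_0\widehat\Psi_0^T\|^2=n\|R_n\widehat\Delta\|^2=\{1+o_p(1)\}\sum_{i>k}\hat\lambda_i.$$

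By (7) and Slutsky's theorem, the left-hand side converges in distribution to $\|G\Psi_0\Psi_0^T\|^2=\|G\Psi_0\|^2$. □

PROOF OF LEMMA 2. If $e=0$, then $B=(\beta,0,\ldots,0)$ with $\beta\ne0$, and $V=(Y,0,\ldots,0)^T$. So $\Psi_0^TV=0$ and $C_2=0$.

Conversely, suppose that $C_2=0$. Once a column of $B$ lies in the span of its predecessors, all later columns do too. The first $k$ columns are therefore independent, and since $k<p$ we have $\operatorname{rank}D=k+1$. So there is $\psi\in\ker B$ with $D\psi=(c,v^T)^T\ne0$, and $c\beta+Hv=B\psi=0$. From $C_2=0$ we get $\psi^TV=cY+e\,v^TZ=0$ almost surely, that is,

$$e=-\frac{c\,\beta^TZ}{c+v^TZ}.$$

Suppose that $c\beta\ne0$. Then $v\ne0$, and the denominator vanishes on a hyperplane that misses the origin. The nonzero linear form in the numerator cannot vanish on all of this hyperplane. The ratio is then not integrable against the normal density, contradicting $E|e|<\infty$. Hence $c\beta=0$ and $e=0$. □
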